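\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}
\title[Knots with two negative crossings]{The Rasmussen invariant and four-genus of a knot with two negative crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tagami proved that $s=2g_4=2g_3$ for every knot having a diagram with one negative crossing. We treat diagrams with two negative crossings. The knot is quasipositive, so that $s=2g_4$, unless the two negative crossings are the only crossings between some pair of Seifert circles. In that case it is not quasipositive and $s=2g_3-2$. In every case we compute $s$ from the diagram and prove that the knot is squeezed. This answers a question of Feller, Lewark and Lobb, and the number two is optimal. We also show that such a knot satisfies $s=2g_4=2g_3$ exactly when it is strongly quasipositive.
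\end{abstract}
\maketitle

\section{Introduction}
The Rasmussen invariant, smooth $4$-genus and $3$-genus of a knot $K$ satisfy $s(K)\le 2g_4(K)\le 2g_3(K)$. Rasmussen \cite{Ras} showed that both inequalities are equalities if $K$ has a diagram without negative crossings. Tagami \cite{Tag} extended this to diagrams with one negative crossing, and read off $s(K)$ from the diagram. Feller, Lewark and Lobb \cite{FLL} then proved that these knots are strongly quasipositive.

With two negative crossings, either equality can fail. The figure-eight knot has $s=0$ and $g_4=1$, while $8_{21}$ has $g_4=1$ and $g_3=2$. Quasipositivity is known for particular arrangements of the negative crossings: the quasipositive diagrams of Baader \cite{Baa}, the diagrams whose Seifert graph has only positive cycles \cite{FLL}, certain closed braids \cite{HIK}, and the good successively almost positive diagrams of Ito \cite{Ito}.

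A \emph{slice-torus invariant} is a homomorphism $y$ from the smooth concordance group to $\mathbf R$ such that $y\le g_4$, with equality for positive torus knots. Examples are $s/2$ and the Ozsv\'ath--Szab\'o invariant $\tau$. A knot is \emph{squeezed} if it is a slice of a connected cobordism of minimal genus between a positive and a negative torus knot. Feller, Lewark and Lobb \cite{Sq} introduced this notion and showed that all slice-torus invariants agree on a squeezed knot. They observed that $10_{132}$ has a diagram with three negative crossings and is not squeezed, and they asked whether every knot having a diagram with two negative crossings is squeezed.

We say that two negative crossings form an \emph{isolated clasp} if they join the same two Seifert circles and no other crossing joins these circles. They need not bound a bigon. Our main result says that this is the only obstruction to quasipositivity.

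\begin{thm}\label{main}
Let $K$ be a knot having a diagram $D$ with at most two negative crossings.
\begin{enumerate}
\item If $D$ has no isolated clasp, then $K$ is quasipositive, and
\[
s(K)=2g_4(K)\ge 2g_3(K)-2 .
\]
\item If $D$ has an isolated clasp, then $K$ is not quasipositive, and
\[
s(K)=2g_3(K)-2 .
\]
\end{enumerate}
In both cases $K$ is squeezed.
\end{thm}

We also compute $s(K)$ from $D$ (Theorem~\ref{main2}). Theorem~\ref{main} has the following consequences.

\begin{cor}[answer to the question in \cite{Sq}]\label{cor1}
The largest integer $k$ such that every knot having a diagram with at most $k$ negative crossings is squeezed is $k=2$. In particular, for a knot with at most two negative crossings, every slice-torus invariant equals $s/2$.
\end{cor}

\begin{cor}\label{cor2}
A knot $K$ having a diagram with at most two negative crossings satisfies $s(K)=2g_4(K)=2g_3(K)$ if and only if it is strongly quasipositive.
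\end{cor}

Part (1) of Theorem~\ref{main} does not extend to three negative crossings either. The figure-eight knot has a pretzel diagram with columns of $3$, $1$ and $1$ crossings whose three negative crossings join three different pairs of Seifert circles. In some cases Theorem~\ref{main2} leaves two possible values for $g_3$ or $g_4$; see Remark~\ref{rem:left}.

Two configurations require most of the work (Lemmas~\ref{lem:T3} and \ref{lem:T7}). There we extend the generalized Seifert algorithm of \cite{FLL}, borrow from that paper the idea of enlarging a surface by merging Seifert circles, and apply a recent theorem of Iida and Suzuki \cite{IS}. The last of these is used only in those two lemmas and for statements asserting strong quasipositivity.

Section~\ref{sec:qp} collects the results we quote and proves two general lemmas. Section~\ref{sec:proof} contains the proofs of Theorem~\ref{main} and its corollaries.

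\section{Quasipositive links and surfaces}\label{sec:qp}
Links and surfaces are oriented. A Seifert surface may be disconnected, but has no closed component. For a diagram $D$, let $c(D)$, $w(D)$ and $O(D)$ be the number of crossings, the writhe and the number of Seifert circles. Put $\chi(D)=O(D)-c(D)$ and, for a knot diagram, $g_3(D)=(1-\chi(D))/2$. Smoothing always means oriented smoothing.

We regard $D$ as its family of Seifert circles in $S^2$ together with a signed arc for each crossing. The ends of this arc are the \emph{feet} of the crossing. Circles and arcs are the vertices and edges of the \emph{Seifert graph} $\Gamma(D)$, which is bipartite. The \emph{weight} of a path or cycle is the sum of the signs of its edges. A cycle is \emph{alternating} if its edges are alternately positive and negative. Two crossings are \emph{parallel} if they join the same two circles, and a \emph{partner} of a negative crossing is a positive crossing parallel to it. A negative crossing and a partner form an alternating cycle of length two.

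A braid is \emph{quasipositive} if it is a product of conjugates of the generators $\sigma_i$, and its closure is then a \emph{quasipositive link}. A Seifert surface is \emph{quasipositive} if it is isotopic to an incompressible subsurface of the fiber surface of a positive torus knot. The boundaries of these surfaces are the \emph{strongly quasipositive links} \cite{R1}, and they are quasipositive. We use the following standard facts.
\begin{itemize}
\item[(Q1)] If a knot $K$ is the closure of a quasipositive braid with $b$ strands and exponent sum $w$, then $K$ is squeezed and $y(K)=g_4(K)=(w-b+1)/2$ for every slice-torus invariant $y$ \cite{R2,Lew,Sq}.
\item[(Q2)] A quasipositive surface has maximal Euler characteristic among the Seifert surfaces of its boundary. If the boundary is a knot $K$, then $y(K)=g_4(K)=g_3(K)$ \cite{R2,Lew}.
\item[(Q3)] Removing a band from a quasipositive surface leaves a quasipositive surface. A Murasugi sum of quasipositive surfaces is quasipositive \cite{R1,R3}.
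\end{itemize}

\begin{thm}[{\cite[Theorem~B]{FLL}}]\label{thm:FLL}
The surface obtained from $D$ by Seifert's algorithm is quasipositive if and only if every cycle of $\Gamma(D)$ has positive weight.
\end{thm}

\begin{thm}[{\cite[Theorem~B and Corollary~1.2]{IS}}]\label{thm:IS}
Every Seifert surface of maximal Euler characteristic for a strongly quasipositive link is quasipositive. A quasipositive knot with $g_4=g_3$ is strongly quasipositive.
\end{thm}

Let $P_L(v,z)$ be the HOMFLY polynomial, with $v^{-1}P_{+}-vP_{-}=zP_0$, and let $\nabla_L(z)=P_L(1,z)$. If $L$ is the closure of a braid with $b$ strands and exponent sum $w$, then $\min\deg_vP_L\ge w-b+1$ \cite{Mor}.

\begin{thm}[{\cite{Sto}, \cite[Theorems~1.5--1.7 and Corollary~1.9]{Ito}}]\label{thm:ap}
Let $D$ be a connected diagram of a link $L$ with exactly one negative crossing. If this crossing has no partner, then $\deg\nabla_L=1-\chi(D)$. If it has a partner and $L$ is a knot, then $\min\deg_vP_L=2g_3(L)=2g_3(D)-2$.
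\end{thm}

Our first lemma is a variant of Baader's criterion \cite{Baa}.

\begin{lem}\label{lem:unlink}
Let $D$ be a knot diagram. Suppose that smoothing a set $E$ of positive crossings gives a diagram $D'$ of the $n$-component unlink with $w(D')-O(D')=-n$. Then the knot is the closure of a quasipositive braid with $O(D)$ strands and exponent sum $w(D)$.
\end{lem}
\begin{proof}
Vogel's algorithm \cite{Vog} turns $D$ into a closed braid $\beta$ by Reidemeister~II moves that create crossings and preserve $w$ and $O$. The crossings in $E$ survive as positive letters of $\beta$. Let $\beta'$ be obtained by deleting these letters. The same moves take $D'$ to the closure of $\beta'$. So this closure is the unlink, and the exponent sum of $\beta'$ minus its number of strands is $-n$.

By \cite{BM}, conjugations, exchange moves and destabilizations take $\beta'$ to the trivial braid on $n$ strands. A negative destabilization increases the difference just mentioned by two, and the other moves preserve it. Hence all the destabilizations are positive. An exchange move is a composite of conjugations, a positive stabilization and a positive destabilization \cite{BW}. A braid is quasipositive if and only if its positive stabilization is \cite{Ore}. Thus $\beta'$ is quasipositive. Inserting a positive letter into a word multiplies the braid by a conjugate of a generator, so $\beta$ is quasipositive.
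\end{proof}

For a cycle of length two, the surface in the next lemma is essentially that of \cite[Section~2]{FLL}.

\begin{lem}\label{lem:surface}
Let $D$ be a diagram of a link $L$, and let $C$ be an alternating cycle of $\Gamma(D)$. Then $L$ bounds a Seifert surface $F(D,C)$ of Euler characteristic $\chi(D)+2$ with the following properties.
\begin{enumerate}
\item For any crossing of $C$, one band can be attached to $F(D,C)$ to give a Seifert surface for the link obtained by smoothing that crossing.
\item Consider untwisted oriented band moves along $m$ disjoint arcs in $S^2$ that avoid the crossings and meet the Seifert circles only at their ends. Then $m$ bands can be attached to $F(D,C)$ to give a Seifert surface for the resulting link.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\ell$ be the length of $C$, and smooth all crossings outside $C$. At each circle of $C$, the two crossings of $C$ lie on the same side, because the circle separates $S^2$. So these circles become the standard projection of a $(2,\ell)$-torus link, made of two simple closed curves $s_0$ and $s_1$. Since the signs alternate, one curve, say $s_1$, passes over the other at every crossing. Call the other $O(D)-\ell$ Seifert circles \emph{ordinary}. Put the point at infinity close to $s_0\cup s_1$, so that no ordinary circle surrounds these curves.

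Span $s_0$ by a horizontal disk at height $0$ and $s_1$ by one at height $1$. Span the ordinary circles by horizontal disks at distinct heights in $(0,1)$, placing inner circles higher than those that surround them. For each smoothed crossing, attach a half-twisted band over its arc. If an ordinary circle surrounds this arc, then the feet lie on that circle or on higher ones. We can therefore keep the interior of the band at heights in $(0,1)$ and above all ordinary disks that cover the arc. The result is an embedded oriented surface bounded by $L$. Its Euler characteristic is $(O(D)-\ell+2)-(c(D)-\ell)=\chi(D)+2$.

The bands in (2) are placed by the same rule. For (1), the vertical segment from $s_0$ to $s_1$ at a crossing of $C$ meets the surface only at its ends, and a band along it realizes the smoothing.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
Let $D$ be a diagram of a knot $K$ with exactly two negative crossings $p$ and $q$. Then
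\begin{equation}\label{eq:w}
w(D)-O(D)+1=2g_3(D)-4 .
\end{equation}
If $p$ and $q$ are not parallel, then $D$ has one of the following types.
\begin{itemize}
\item[(T1)] Every cycle of $\Gamma(D)$ has positive weight.
\item[(T2)] Some cycle has weight at most $0$, and at least one of $p,q$ has no partner.
\item[(T3)] Both crossings have partners, and they meet a common circle $S$. For all partners $p'$ of $p$ and $q'$ of $q$, the pair $\{p,p'\}$ separates $q$ from $q'$ along $S$.
\item[(T4)] Both crossings have partners, and (T3) fails.
\end{itemize}
If $p$ and $q$ are parallel, then $D$ has one of the following types.
\begin{itemize}
\item[(T5)] They have at least two partners.
\item[(T6)] They have exactly one partner $f$. For one of the two circles $S$ that meet $f$, some third circle is joined to $S$ by two crossings that separate $f$ from both $p$ and $q$ along $S$.
\item[(T7)] They have exactly one partner, and (T6) fails.
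\item[(T8)] They have no partner, that is, they form an isolated clasp.
\end{itemize}

\begin{lem}\label{lem:easy}
If $D$ has type \textup{(T4)}, \textup{(T5)} or \textup{(T6)}, then $K$ is quasipositive and $g_4(K)=g_3(D)-2$. If $D$ has type \textup{(T2)}, then $K$ is quasipositive and $g_4(K)=g_3(D)-1$.
\end{lem}
\begin{proof}
Types (T4) and (T5) are covered by \cite{Baa}, but we include the argument. In type (T4), keep $p,q$ and partners $p',q'$ such that the two pairs do not separate each other on any circle. In type (T5), keep $p,q$ and two partners. Smooth all other crossings. The four remaining crossings cancel in pairs, so we obtain a diagram of writhe $0$ of the unlink with $O(D)$ components.

In type (T6), keep $p,q,f$ and the two crossings in the definition. Apart from circles without crossings, what remains is the closure of the $3$-braid
\[
\sigma_1^{-2}\sigma_2\sigma_1\sigma_2=\sigma_1^{-1}\sigma_2\sigma_1 .
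\]
This gives a diagram of writhe $1$ of the unlink with $O(D)-1$ components. In all three types, the claim follows from Lemma~\ref{lem:unlink}, (Q1) and \eqref{eq:w}.

In type (T2), assume that $p$ has no partner. A cycle $C$ of weight at most $0$ either consists of $q$ and a partner, or has length four and contains $p$ and $q$. Let $E$ be the set of positive crossings outside $C$, and let $D'$ be obtained by smoothing $E$. In the first case $p$ is nugatory in $D'$, which has writhe $-1$ and represents the unlink with $O(D)-1$ components. In the second case $D'$ has writhe $0$ and represents the unlink with $O(D)-2$ components. In both cases $w(D')-O(D')=-n-2$, where $n$ is the number of components.

No crossing is parallel to $p$, so the Murasugi--Przytycki move applies at $p$ (see \cite[Section~8]{MP} or \cite[Section~2.2]{Ito}). It replaces the short underpass at $p$ by a long underpass and leaves all other crossings in place. The new diagram $\widetilde D$ has $O(\widetilde D)=O(D)-1$ and $w(\widetilde D)=w(D)+1$. Smoothing $E$ in $\widetilde D$ gives the diagram $D'$ with the same underpass rerouted. This still represents the unlink, and now $w-O=-n$. Lemma~\ref{lem:unlink} applied to $\widetilde D$ shows that $K$ is quasipositive and $2g_4(K)=w(D)-O(D)+3=2g_3(D)-2$.
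\end{proof}

The next proof begins with the classical device for removing a separating Seifert circle (compare \cite[Chapter~13]{BZ}). The point is to choose where the circle is opened.

\begin{lem}\label{lem:T3}
If $D$ has type \textup{(T3)}, then $K$ bounds a quasipositive surface of genus $g_3(D)-1$.
\end{lem}
\begin{proof}
By planarity, $p$ and $q$ lie on opposite sides of $S$. After exchanging their names if necessary, we meet along the oriented circle $S$ first $p$, then $q$, then all partners of $p$, and then all partners of $q$. Other crossings may occur anywhere in between.

List all crossings at $S$ in order, starting with $p$. Divide the list into maximal runs $\rho_1,\dots,\rho_r$ of crossings on the same side of $S$. Then $p\in\rho_1$ and $q\in\rho_j$ for some even $j$. The partners of $p$ lie in odd runs, those of $q$ lie in even runs, and all these runs come after $\rho_j$.

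Remove a short arc of $S$ just before $p$. Replace it by an arc that travels backwards close to the rest of $S$, staying on the side opposite to each run and crossing $S$ once between consecutive runs. Let the new arc pass always over or always under, so that the new diagram $D^*$ still represents $K$. In the Seifert graph, $S$ is replaced by a path $S_1,\dots,S_r$, and the crossings of $\rho_i$ are attached to $S_i$. In particular, $\chi(D^*)=\chi(D)$. The signs of the new crossings $c_i$, joining $S_i$ to $S_{i+1}$, alternate. We choose between over and under so that $c_i$ is positive for odd $i$.

If $p'\in\rho_i$ is a partner of $p$, then $p,c_1,\dots,c_{i-1},p'$ form an alternating cycle $C$, and $C$ contains $c_j$.

We claim that every cycle of $\Gamma(D^*)-c_j$ has positive weight. This is clear for a cycle that avoids all the $S_i$. Any other cycle consists of $n\ge1$ \emph{junctions}, which are subpaths of $S_1,\dots,S_j$ or of $S_{j+1},\dots,S_r$ (possibly single vertices), and $n$ \emph{excursions} between them. An excursion is a cycle of $\Gamma(D)$ through $S$. It stays on one side of $S$, so it contains at most one of $p,q$. Its weight is therefore at least $2$, unless it consists of $p$ or $q$ and a partner, in which case its weight is $0$. Let $z\le2$ be the number of excursions of weight $0$.

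Every junction has weight at least $-1$. A junction with an end at $S_1$ or $S_j$ has weight at least $0$, and the junction from $S_1$ to $S_j$ has weight $1$. Each excursion of weight $0$ has an end at $S_1$ or $S_j$. Hence the junctions have total weight at least $-(n-z)$, and the cycle has weight at least
\[
2(n-z)-(n-z)=n-z .
\]
It remains to consider $n=z$. Each excursion then connects $\{S_1,\dots,S_j\}$ to $\{S_{j+1},\dots,S_r\}$, so $n=2$. One junction runs from $S_1$ to $S_j$. The other runs from $S_a$ to $S_b$, where $\rho_a$ contains a partner of $p$ and $\rho_b$ contains a partner of $q$. Here $a$ is odd, $b$ is even and $a<b$. Both junctions have weight $1$, which proves the claim.

By Theorem~\ref{thm:FLL}, the link obtained by smoothing $c_j$ bounds a quasipositive surface of Euler characteristic $\chi(D)+1$. By Lemma~\ref{lem:surface}(1), attaching a band to $F(D^*,C)$ gives a Seifert surface for this link with the same Euler characteristic. That surface is quasipositive by (Q2) and Theorem~\ref{thm:IS}. By (Q3), so is $F(D^*,C)$.
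\end{proof}

\begin{lem}\label{lem:T7}
If $D$ has type \textup{(T7)}, then $K$ bounds a quasipositive surface of genus $g_3(D)-1$.
\end{lem}
\begin{proof}
Let $S$ and $T$ be the circles joined by $p$, $q$ and their partner $f$. Choose the names so that these crossings occur in the order $p,q,f$ along $S$, and hence along $T$. They divide $S$ into an arc $X_S$ from $p$ to $q$, an arc $Y_S$ from $q$ to $f$, and an arc $Z_S$ from $f$ to $p$. Define $X_T,Y_T,Z_T$ in the same way. The three crossings also divide the annulus between $S$ and $T$ into three sectors. The \emph{far side} of $S$ is the disk bounded by $S$ that does not contain $T$, and likewise for $T$. Let $C$ be the alternating cycle formed by $q$ and $f$.

\emph{Step 1: dividing the far sides.}
Let $W$ be the component of the complement of the Seifert circles that is adjacent to $S$ on its far side. Call a boundary circle of $W$ \emph{even} if, with respect to its orientation, it has $W$ on the same side as $S$ does. Call it \emph{odd} otherwise. Every crossing in $W$ joins an even circle to an odd one. An untwisted band in $W$ between two even circles respects the orientations. The boundary circles other than $S$ bound disjoint disks in the far side.

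Let $N$ be the set of odd circles joined to $S$ by a crossing with a foot in $Z_S$. Let $\Lambda$ be the union of $Z_S$, the disks bounded by the circles in $N$, and all crossings in $W$ that meet these circles. The set $\Lambda$ is connected. Since (T6) fails, it does not meet the interior of $Y_S$. Hence the frontier of a small regular neighborhood of $\Lambda$ in the far side contains an arc $\gamma$ from a point of $X_S$ to a point of $Y_S$ just before $f$. This arc avoids the crossings in $W$ and the disks bounded by odd circles, but it may enter disks bounded by even circles.

Follow $\gamma$ from $X_S$. Each time it enters a disk, skip to the point where it leaves that disk for the last time. We obtain distinct even circles $E_1,\dots,E_m$ and disjoint arcs $\gamma_0,\dots,\gamma_m$ in $W$, which successively connect $X_S,E_1,\dots,E_m,Y_S$. Perform untwisted band moves along $\gamma_0,\dots,\gamma_{m-1}$. These merge $E_1,\dots,E_m$ into $S$, lengthening $X_S$ and leaving $Y_S$ and $Z_S$ unchanged. They create no crossing between $S$ and $T$. The remaining arc $\gamma_m$ now cuts a disk $U_S$ off the far side of $S$. This disk contains every crossing on the far side with a foot in $Z_S$, and none with a foot in $Y_S$.

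Do the same on the far side of $T$, obtaining a disk $U_T$. Let $D^+$ be the resulting link diagram and $M$ the total number of band moves. Then $\chi(D^+)=\chi(D)-M$.

\emph{Step 2: the link of $D^+$ bounds a quasipositive surface of Euler characteristic $\chi(D^+)+2$.}
Let $D_1$ be obtained from $D^+$ by erasing the circles and crossings in $U_S$ and $U_T$. Let $D_S$ be the positive diagram formed by $S$ and the contents of $U_S$, and define $D_T$ similarly. Then
\begin{equation}\label{eq:sum}
\chi(D^+)=\chi(D_1)+\chi(D_S)+\chi(D_T)-2 .
\end{equation}

In $D_1$, no crossing on a far side has a foot in $Z_S$ or $Z_T$. These two arcs and the sector between them therefore form a two-string tangle, with $f$ at one end and $p$ at the other. Turning this tangle over cancels $f$ and $p$. The new diagram has the same number of Seifert circles and two fewer crossings. Its only negative crossing is $q$, which has no partner, so all cycles of its Seifert graph have positive weight. By Theorem~\ref{thm:FLL}, the link of $D_1$ bounds a quasipositive surface of Euler characteristic $\chi(D_1)+2$. By (Q2) and Theorem~\ref{thm:IS}, the surface $F(D_1,C)$ is quasipositive.

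Construct $F(D_1,C)$ with the point at infinity near $q$, in the sector between $X_S$ and $X_T$. The curves $s_0,s_1$ in the proof of Lemma~\ref{lem:surface} are
\[
Z_S\cup X_S\cup Y_T\qquad\text{and}\qquad Z_T\cup X_T\cup Y_S .
\]
By the symmetry between $S$ and $T$, we may assume that the first is $s_0$. Then $U_S$ lies inside $s_0$, and the crossings between $S$ and the contents of $U_S$ all have their feet on $s_0$. The same holds for $U_T$ and $s_1$.

Restore the contents of $U_S$ by Seifert's algorithm below height $0$, with inner disks lower. Restore the contents of $U_T$ above height $1$, with inner disks higher. We obtain a Seifert surface for the link of $D^+$. The horizontal planes at heights $0$ and $1$ exhibit it as a Murasugi sum of $F(D_1,C)$ with surfaces for $D_S$ and $D_T$ of Euler characteristics $\chi(D_S)$ and $\chi(D_T)$. These two surfaces are quasipositive by Theorems~\ref{thm:FLL} and \ref{thm:IS}. Step~2 now follows from (Q3) and \eqref{eq:sum}.

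\emph{Step 3: returning to $D$.}
By Lemma~\ref{lem:surface}(2), attaching $M$ bands to $F(D,C)$ gives a Seifert surface for the link of $D^+$. Its Euler characteristic is $\chi(D)+2-M=\chi(D^+)+2$, so it is quasipositive by Step~2, (Q2) and Theorem~\ref{thm:IS}. Removing the bands shows that $F(D,C)$ is quasipositive.
\end{proof}

\begin{lem}\label{lem:T8}
If $D$ has type \textup{(T8)}, then $K$ is squeezed and is not quasipositive. Moreover, $g_3(K)=g_3(D)$ and $y(K)=g_3(D)-1$ for every slice-torus invariant $y$.
\end{lem}
\begin{proof}
Write $g=g_3(D)$. Smoothing $q$ gives a connected diagram of a two-component link $L_0$, in which $p$ has no partner. By Theorem~\ref{thm:FLL}, $L_0$ bounds a quasipositive surface $F_0$ with $\chi(F_0)=2-2g$. Embed $F_0$ in the interior of the fiber surface of a positive torus knot $T^+$, of genus $h$. The complement of $F_0$ in the fiber, followed by the saddle at $q$, is a connected cobordism from $T^+$ to $K$. Its Euler characteristic is $(1-2h)-(2-2g)-1$, so its genus is $h-g+1$.

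Smoothing all positive crossings of $D$ gives a negative Hopf link and $O(D)-2$ split unknots. Cap off the unknots, and use one more saddle to reach the negative trefoil $T^-$. This is a connected cobordism from $K$ to $T^-$ of Euler characteristic $\chi(D)-1$, hence of genus $g$.

The composite has genus $h+1=y(T^+)-y(T^-)$, which is the least possible. So $K$ is squeezed. The two cobordisms give $y(K)\ge g-1$ and $y(K)\le g-1$, respectively.

Let $K_+$ be obtained by changing $q$ to a positive crossing, which is then a partner of $p$. The skein relation reads
\[
P_K=v^{-2}P_{K_+}-v^{-1}zP_{L_0}.
\]
By Theorem~\ref{thm:ap}, $\deg\nabla_{L_0}=2g-1$ and $\deg\nabla_{K_+}\le 2g_3(K_+)=2g-2$. Hence $\deg\nabla_K=2g$, and so $g_3(K)=g$.

Theorem~\ref{thm:ap} also gives $\min\deg_vP_{K_+}=2g-2$. Morton's inequality, applied to a strongly quasipositive braid for $L_0$, gives $\min\deg_vP_{L_0}\ge1-\chi(F_0)=2g-1$. Therefore $\min\deg_vP_K=2g-4<s(K)$. A quasipositive knot satisfies $\min\deg_vP\ge s$ by Morton's inequality and (Q1), so $K$ is not quasipositive.
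\end{proof}

We can now compute the slice-torus invariants from the diagram.

\begin{thm}\label{main2}
Let $D$ be a diagram of a knot $K$ with exactly two negative crossings. For every slice-torus invariant $y$,
\[
y(K)=\frac{s(K)}2=
\begin{cases}
g_3(D)&\text{in type \textup{(T1)}},\\
g_3(D)-1&\text{in types \textup{(T2)}, \textup{(T3)}, \textup{(T7)}, \textup{(T8)}},\\
g_3(D)-2&\text{in types \textup{(T4)}, \textup{(T5)}, \textup{(T6)}}.
\end{cases}
\]
Except in type \textup{(T8)}, the knot is quasipositive and this number equals $g_4(K)$. It also equals $g_3(K)$ in types \textup{(T1)}, \textup{(T3)} and \textup{(T7)}, and in type \textup{(T2)} when $\Gamma(D)$ has an alternating cycle.
\end{thm}
\begin{proof}
Type (T1) follows from Theorem~\ref{thm:FLL} and (Q2). The other types follow from Lemmas~\ref{lem:easy}--\ref{lem:T8} with (Q1) and (Q2). In type (T2), an alternating cycle gives $g_3(K)\le g_3(D)-1=g_4(K)$ by Lemma~\ref{lem:surface}.
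\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Adding a negative kink creates no isolated clasp, so we may assume that $D$ has exactly two negative crossings. If they form an isolated clasp, apply Lemma~\ref{lem:T8}. Otherwise $K$ is quasipositive by Theorem~\ref{main2}. By (Q1), it is squeezed and $s(K)=2g_4(K)$.

It remains to prove that $g_3(K)\le g_4(K)+1$. This is clear if $g_4(K)\ge g_3(D)-1$. In types (T4), (T5) and (T6), a negative crossing has a partner, so Lemma~\ref{lem:surface} gives $g_3(K)\le g_3(D)-1=g_4(K)+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Combine Theorem~\ref{main} with the example $10_{132}$ of \cite{Sq} and the agreement of slice-torus invariants on squeezed knots.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
A strongly quasipositive knot satisfies the equalities by (Q2). Conversely, if they hold, then Theorem~\ref{main} shows that the diagram has no isolated clasp and that $K$ is quasipositive. Since $g_4(K)=g_3(K)$, Theorem~\ref{thm:IS} shows that $K$ is strongly quasipositive.
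\end{proof}

\begin{rem}\label{rem:left}
After a negative kink is added, a diagram with one negative crossing has type (T1), or type (T2) with an alternating cycle. Theorem~\ref{main2} therefore contains the main theorem of \cite{Tag} and its formula for $s$.

In types (T4)--(T6), and in type (T2) without an alternating cycle, we have shown only that $g_3(K)$ is $g_4(K)$ or $g_4(K)+1$. Corollary~\ref{cor2} characterizes the first alternative, but we do not give a general diagrammatic test for it. The second occurs for $8_{21}$, which is the closure of $\sigma_1^3\sigma_2\sigma_1^{-2}\sigma_2^2$ and has type (T5). In type (T8), $g_4(K)$ is $g_3(K)$ or $g_3(K)-1$. Both values occur, for $4_1$ and $6_1$ respectively, and we do not decide between them in general.
\end{rem}

\end{document}
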